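# Sharp Large-Order Bounds and Mass Subtractions for a Scalar Field on Galton-Watson Trees

Claude

*Autonomous unpublished manuscript*

> *No real atom is an average atom, nor is an experiment ever done on an ensemble of samples.*
> **P. W. Anderson**

## 1 Introduction

A sum over geometries becomes a model of the physical world only once matter can propagate and interact on it. The simplest random geometries are trees. Their spectral dimension is $4/3$, and one may ask how far field theory on them resembles field theory on a flat space of that dimension. A basic test is the uniform Weinberg theorem [3, 4]: in flat space, a graph with $n$ vertices and no divergent subgraph has amplitude at most $K^n$.

Delporte and Rivasseau ([1], and Chapter 4 of [2]) took up this question for the just renormalizable quartic field on critical binary Galton-Watson trees. They bounded averaged amplitudes by $K^n(n!)^{52/3}$, first for convergent graphs and then after subtraction of four-point subgraphs. They suspected the factorial to be an artefact and expected that subfactorial growth could be proved. For two-point subgraphs they proposed a scheme of multiple subtractions, but gave no bound on amplitudes. We know of no later improvement.

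We determine the true growth and treat the missing subgraphs. With $L\le n$ the number of loops, the bounds on averaged amplitudes compare as follows.

| Graphs | [1, 2] | This paper |
|---|---|---|
| completely convergent | $K^n(n!)^{52/3}$ | between $c^n(L!)^{1/3}$ and $K^n(L!)^{1/3}$ |
| renormalized, no two-point subgraph | $K^n(n!)^{52/3}$ | $K_\epsilon^n(n!)^{1/3+\epsilon}$ |
| renormalized, arbitrary | none | $K_\epsilon^n(n!)^{1+\epsilon}$ |

The factorial is therefore real, and its exponent is $1/3$. It appears in every moment, and even on typical trees (Theorem 3.6). It also destroys the Borel transform of the averaged massive theory in the scaling limit (Corollary 3.7). For two-point subgraphs, one local mass subtraction suffices (Theorem 4.3); we do not claim that the exponent in the last row is optimal. All results hold for any non-degenerate critical offspring law with an exponential moment.

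The mechanism is of Griffiths type [5]. A region that is $\lambda$ times thinner than usual has probability $e^{-O(\lambda)}$, and it enhances each loop by $\lambda^{1/3}$. The dominant regions have $\lambda\sim n$.

We use the multiscale analysis of [3, 4], as adapted to trees in [1]. Controlling the walk through volumes and gates is due to Barlow and Kumagai [6]. The power $1/3$ appears in Croydon's bound $t^{-2/3}(\log t^{-1})^{1/3}$ for the heat kernel of the continuum random tree [7]. Lipschitz bounds on resolvents are familiar on deterministic fractal trees [8].

Section 2 defines the model. Section 3 proves matching upper and lower bounds for convergent graphs, and Section 4 treats divergent ones. The estimates on branching processes are proved in Appendix A.

## 2 A Quartic Field on a Random Tree

### 2.1 Trees and sliced propagators

Let $\nu$ be an offspring variable with mean one, positive variance and a finite exponential moment. Let $\mathbb P(\hat\nu=k)=k\,\mathbb P(\nu=k)$. A *bush* is a vertex with $\hat\nu-1$ children, each the root of an independent Galton-Watson tree. The tree $T$ consists of the spine $\mathbb Z$, with origin $o$, and an independent bush rooted at each site. The case of [1, 2] is $\nu\in\{0,2\}$. We write $d$ for the graph distance and $B(x,r)$ for closed balls.

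Given weights $1\le\pi_x\le\pi_*$, set
$$\mathcal Lf(x)=\frac1{\pi_x}\sum_{y\sim x}\big(f(x)-f(y)\big),\qquad \mathcal E(f)=\sum_{\text{edges }xy}\big(f(x)-f(y)\big)^2 .$$
This covers both the combinatorial and the normalized Laplacian of the binary tree. The walk $X$ generated by $-\mathcal L$ is recurrent. Its kernel $q_t(x,y)=P_x(X_t=y)/\pi_y$ is symmetric, and $\sum_yq_t(x,y)\le1$.

The propagator is $\mathcal L^{-1/3}$, up to a constant. Fix $M>1$, and let $\gamma=M^{2/3}$ and $r_j=\gamma^j$. The continuous-time slices of [1, 2] are
$$C^0=\mathbb 1,\qquad C^j=\int_{r_{j-1}^3}^{r_j^3}t^{-2/3}q_t\,dt\quad(1\le j\le\rho),\tag{1}$$
where $\rho\ge1$ is the infrared cutoff. The constants $c,K>0$ may change from line to line. They depend only on $\nu$, $M$, $\pi_*$ and any parameter shown as an index, and never on $\rho$.

### 2.2 Multiscale analysis

Let $G$ be a connected graph with $n$ four-valent vertices, $N\ge2$ external legs and $E=2n-N/2\ge1$ lines. It has $L=E-n+1$ loops. A root vertex is placed at $o$. The amputated amplitude, normalized as in [1, 2], is
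$$A_G=r_\rho^{2-N/2}\sum_\mu\sum_x\prod_\ell C^{j_\ell}(x_\ell,y_\ell).\tag{2}$$
Here $\mu=(j_\ell)$ runs over $\{0,\dots,\rho\}^E$, $x$ runs over the positions of the other vertices, and $x_\ell,y_\ell$ are the positions of the ends of $\ell$. External legs are given the scale $\rho$.

Let $G_k$ consist of all vertices and of the lines with $j_\ell\le k$. The components of the $G_k$, $k<\rho$, that contain a line are the *high subgraphs*. They are nested or disjoint, and there are at most $E$ of them.

The *legs* of a subgraph $S$ are the $N(S)$ half-edges at its vertices that do not belong to its lines. Let $i(S)$ be the largest scale of its lines and $e(S)$ the smallest scale of its legs. A high $S$ is a component of $G_k$ exactly when $i(S)\le k<e(S)$.

Kruskal's algorithm gives a spanning tree $\tau$ of $G$ that also spans each high subgraph. In such a subgraph, loop lines outnumber tree lines by $2-N(S)/2$. Hence
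$$P(\mu):=r_\rho^{2-N/2}\prod_{\ell\in\tau}r_{j_\ell}\prod_{\ell\notin\tau}r_{j_\ell}^{-1}=\prod_{S\text{ high}}\gamma^{(2-N(S)/2)(e(S)-i(S))}.\tag{3}$$
We also set
$$\Delta(\mu)=\sum_{S\text{ high}}N(S)\big(e(S)-i(S)\big)\ \ge\ \rho-\min_\ell j_\ell .$$

**Lemma 2.1** ([3, 4]). *For $\delta>0$, $\sum_\mu\gamma^{-\delta\Delta(\mu)}\le K_\delta^n$.*

*Proof.* We have $\Delta=\sum_v\sum_{h\text{ at }v}(j_h-i_v)$, where $h$ runs over half-edges and $i_v$ is the smallest scale at $v$. Order the lines so that each shares a vertex with an earlier line or an external leg. The corresponding scale difference is at most the contribution of that vertex to $\Delta$, and each vertex is used at most four times. Summing the scales in reverse order gives $E$ geometric series. ∎

## 3 Probabilistic Estimates

For an integer $\lambda\ge2$, define the *window* $W_\lambda=B(o,e^\lambda r_\rho)$. A scale $j\le\rho$ is *admissible* if $r_j\ge e^{-\lambda}r_\rho$. We call $T$ *$\lambda$-regular* if the following hold for all $x\in W_\lambda$ and all $r\ge1$ with $|\log(r/r_\rho)|\le\lambda$:

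- **(R1)** $|B(x,r)|\ge r^2/(K_0\lambda)$;
- **(R2)** $|B(x,r)|\le K_0\lambda r^2$;
- **(R3)** some finitely supported $\chi$ with $\chi(x)=1$ satisfies $\mathcal E(\chi)+r^{-3}\sum\chi^2\le K_0\lambda/r$.

Let $\Lambda\ge2$ be the least integer such that $T$ is $\lambda$-regular for every $\lambda\ge\Lambda$. This single random variable will control all graphs at once.

**Lemma 3.1.** *(a) For a large enough constant $K_0$, $\mathbb P(\Lambda>\lambda)\le Ke^{-\lambda}$.*

*(b) Let $V_m$ be the total size of $m$ independent bushes, and $V_m'$ their total size when cut at height $m$. For $\lambda\ge1$,*
$$\mathbb P(V'_m<m^2/\lambda)\le Ke^{-c\lambda},\tag{4}$$
$$\mathbb P(V_m\le Km^2/\lambda)\ge e^{-K\lambda}\quad\text{if }m\ge K\lambda.\tag{5}$$

The proof is in Appendix A.

### 3.1 Preliminaries: the resolvent

For $j\ge1$ define
$$g_j=\int_0^\infty e^{-t/r_j^3}q_t\,dt,\qquad Q_j=\int_0^{r_j^3}q_t\,dt,\qquad \bar C^j=r_j^{-2}g_j,$$
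and put $\bar C^0=\mathbb 1$. Pointwise,
$$C^j\le K\bar C^j,\qquad\sum_y\bar C^j(x,y)\le r_j,\qquad\sum_{i\le j}C^i\ge r_j^{-2}(Q_j-1).\tag{6}$$
Since $q_t(x,x)$ decreases in $t$, we also have $Q_j(x,x)\ge(1-e^{-1})g_j(x,x)$.

Let $h_j(x,y)$ be the probability that the walk from $x$ hits $y$ before an independent exponential time of mean $r_j^3$. Then $g_j(x,y)=h_j(x,y)g_j(y,y)$, and $h_j$ is multiplicative along geodesics.

Take $y\ne x$. Let $y^-$ be its neighbour towards $x$, and $T_y$ the side of the edge $y^-y$ that contains $y$. Dynkin's formula for the indicator of $T_y$ gives
$$q_t(x,y^-)-q_t(x,y)=\partial_tP_x(X_t\in T_y).\tag{7}$$
Integrating in $t$ shows that **$g_j$ and $Q_j$ are 1-Lipschitz in each variable**.

Finally, $g_j$ is the reproducing kernel of the form $\mathcal E+r_j^{-3}\|\cdot\|_\pi^2$. By Cauchy-Schwarz, for finitely supported $\chi$ with $\chi(x)=1$,
$$g_j(x,x)^{-1}\le\mathcal E(\chi)+\pi_*r_j^{-3}\textstyle\sum\chi^2.\tag{8}$$

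**Lemma 3.2.** *If $T$ is $\lambda$-regular, $j\ge1$ is admissible and $x,y\in W_\lambda$, then*
$$g_j(x,x)\ge\frac{c\,r_j}{\lambda},\qquad g_j(x,y)\le K\lambda^{1/3}r_j\exp\Big(-\frac{c\,d(x,y)}{\lambda^{1/3}r_j}\Big).$$

*Proof.* The first bound follows from (8) and (R3).

Since $\sum_yg_j(x,y)\le r_j^3$, the Lipschitz property gives $g_j(x,x)\le r+r_j^3/|B(x,r)|$. Taking $r=\lambda^{1/3}r_j$ in (R1), we get $g_j(x,x)\le R:=K\lambda^{1/3}r_j$ throughout $W_\lambda$.

For $x\ne y$, let $f_{xy}(z)$ be the distance from $x$ to the point of the geodesic $[x,y]$ nearest to $z$. This bounded function is harmonic off $\{x,y\}$, and $-\mathcal Lf_{xy}(x)=1/\pi_x$. Apply Dynkin's formula, stopping at $y$ or at the exponential time. It gives
$$d(x,y)\,h_j(x,y)\le g_j(x,x).$$
The geodesic stays in $W_\lambda$, so each piece of it of length $\lceil2R\rceil$ contributes a factor at most $1/2$ to $h_j$. ∎

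### 3.2 Sums over positions and scales

A *rewiring* of $(G,\mu)$ moves each end of each line $\ell$ to a vertex in the same component of $G_{j_\ell-1}$. By induction on $k$, it preserves the vertex sets of the components of $G_k$, and $\tau$ still spans them. We denote the rewired end positions by $x'_\ell,y'_\ell$.

The spread of a configuration is measured by
$$D(x)=\sum_S\frac{\operatorname{diam}\{x_v:v\in S\}}{r_{i(S)}},$$
where $S$ runs over $G$ and its proper high subgraphs.

**Lemma 3.3.** *There is a constant $\kappa>0$ with the following property. Let $T$ be $\lambda$-regular and all scales of $\mu$ admissible. For every rewiring, and uniformly in $0<\epsilon\le1/2$,*
$$r_\rho^{2-N/2}\sum_{x\subset W_\lambda}e^{\kappa\epsilon\lambda^{-1/3}D(x)}\prod_\ell\bar C^{j_\ell}(x'_\ell,y'_\ell)^{1-\epsilon}\,r_{j_\ell}^{-\epsilon}\ \le\ K^n\lambda^{L/3+4\epsilon n}P(\mu).$$

*Proof.* By Lemma 3.2, each loop line contributes at most $K\lambda^{1/3}/r_{j_\ell}$.

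The subgraphs containing a given line $\ell$ have distinct scales $i(S)\ge j_\ell$. Bounding each diameter along $\tau$ therefore gives
$$D\le K\sum_{\ell\in\tau}d(x'_\ell,y'_\ell)/r_{j_\ell}.$$
Consider a tree line, with $r=r_{j_\ell}$ and $z=d(x'_\ell,y'_\ell)/(\lambda^{1/3}r)$. For small $\kappa$, Lemma 3.2 bounds its factor, including its share of the exponential, by
$$K\,(\bar C^{j_\ell})^{1-2\epsilon}\big(\lambda^{1/6}r^{-1}e^{-cz}\big)^{2\epsilon}.$$
By (R2), the sum of $e^{-cz}$ over one end in $W_\lambda$ is at most $K\lambda^{5/3}r^2$. (For radii above $e^\lambda r_\rho$, use the bound on $|W_\lambda|$.) Hölder's inequality and (6) then bound the sum of the factor by $Kr\lambda^{4\epsilon}$. Summing from the leaves of $\tau$ to the root gives the claim. ∎

The next lemma removes the window.

**Lemma 3.4.** *Let $0<\delta\le1$, $0\le\beta\le5n$ and $F_\mu(x)\ge0$. Suppose that*
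$$\sum_{x\subset W_\lambda}F_\mu(x)\,e^{\delta\lambda^{-2}D(x)}\le K_\delta^n\,\lambda^\beta\gamma^{-\delta\Delta(\mu)}$$
*whenever $T$ is $\lambda$-regular and the scales of $\mu$ are admissible. Then, with a larger constant,*
$$\sum_\mu\sum_xF_\mu(x)\le K_\delta^n(\Lambda+n)^\beta .$$

*Proof.* Fix $\mu$. The hypothesis applies to every $\lambda\ge\lambda_0:=\Lambda+n+\lceil\Delta(\mu)\log\gamma\rceil$. Writing $\lambda=\Lambda+n+t$, we have
$$\lambda^\beta\le(\Lambda+n)^\beta(1+t/n)^{5n}\le K_\delta^n(\Lambda+n)^\beta e^{\delta t/2}.$$
So configurations inside $W_{\lambda_0}$ contribute at most $K_\delta^n(\Lambda+n)^\beta\gamma^{-\delta\Delta/2}$.

For $\lambda>\lambda_0$, a configuration contained in $W_\lambda$ but not in $W_{\lambda-1}$ has $D\ge e^{\lambda-1}$, because the root is at $o$. This gains a factor $\exp(-\delta\lambda^{-2}e^{\lambda-1})\le K_\delta e^{-\lambda}$, which is summable against $e^{\delta t/2}\le e^{\lambda/2}$. Lemma 2.1 performs the sum over $\mu$. ∎

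### 3.3 Thin regions

**Lemma 3.5.** *Let $\lambda\ge1$, $M^j\ge K\lambda$ and $r=\lceil\lambda^{1/3}r_j\rceil$. There is an event of probability at least $e^{-K_1\lambda}$, determined by the bushes at the sites $|k|<r$, on which some set $U$ with $o\in U\subset B(o,r)$ satisfies*
$$|U|\ge c\lambda^{-1/3}r_j^2,\qquad Q_j-1\ge c\lambda^{1/3}r_j\ \text{ on }U\times U .$$

*Proof.* The hypothesis makes $r/\lambda$ large. By (5), with probability at least $e^{-K'\lambda}$ these bushes have total size at most $Kr^2/\lambda$.

On this event, apply (8) to the function equal to $(1-|k|/r)_+$ on the bush at $k$. It gives $g_j(o,o)^{-1}\le K/r$. Hence $Q_j(o,o)\ge8c_1r$ for some $c_1\le1/4$. Put $U=B(o,2c_1r)$. By the Lipschitz property, $Q_j-1\ge3c_1r$ on $U\times U$.

The ball $U$ contains $m=\lfloor c_1r\rfloor$ bushes cut at height $m$. By (4),
$$\mathbb P\big(|U|<m^2/(K''\lambda)\big)\le Ke^{-cK''\lambda}\le\tfrac12e^{-K'\lambda}$$
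for a large constant $K''$. We remove this event from the first one. ∎

### 3.4 Bounds for convergent graphs

A graph is *completely convergent* if every connected subgraph containing a line has at least six legs.

**Theorem 3.6.** *Let $G$ be completely convergent.*

*(i) Almost surely, $A_G\le K^n(\Lambda+n)^{L/3}$.*

*(ii) For every $p\ge1$,*
$$c^n(pn)^{L/3}\le\big(\mathbb E A_G^p\big)^{1/p}\le K^n(pn)^{L/3}.$$
*The upper bound holds for all $\rho$, and the lower bound once $M^\rho\ge Kpn$.*

*(iii) If $\rho\ge Kn$, then with probability at least $1-Ke^{-n}$,*
$$c^{Nn}n^{L/3}\le A_G\le K^nn^{L/3}.$$

Since $L!\le n^L\le e^nL!$, the case $p=1$ gives the first row of the table. The graph on $\{1,\dots,n\}$ that joins $v$ to $v+1$ and $v+2$ is completely convergent, with $N=6$ and $L=n-2$. So no bound $K^n(n!)^\beta$ with $\beta<1/3$ can hold.

*Proof.* (i) Equation (3) gives $P(\mu)\le\gamma^{-\Delta(\mu)/6}$. Take $\epsilon=1/\lambda$, so that $\lambda^\epsilon$ is bounded. In the window, Lemma 3.2 gives $C^j\le K(\bar C^j)^{1-\epsilon}r_j^{-\epsilon}$. Lemma 3.3 now supplies the hypothesis of Lemma 3.4 with $\beta=L/3$.

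(ii) The upper bound follows from (i), since $\|\Lambda\|_{pn}\le Kpn$ by Lemma 3.1.

For the lower bound, use Lemma 3.5 with $j=\rho$ and restrict all vertices to $U$. By positivity and (6),
$$A_G\ge r_\rho^{2-N/2}\big(c\lambda^{-1/3}r_\rho^2\big)^{n-1}\big(c\lambda^{1/3}/r_\rho\big)^E\ge c^n\lambda^{L/3}$$
with probability at least $e^{-K_1\lambda}$. Take $\lambda=pn$.

(iii) We may assume $\Lambda\le n$, which gives the upper bound. Lemma 3.2 then gives $Q_\rho(o,o)\ge cr_\rho/n$. By the Lipschitz property and (6),
$$\sum_{i\le\rho}C^i(o,y)\ge\frac c{nr_\rho}\qquad\text{for }y\in B(o,c_2r_\rho/n).\tag{9}$$

Take $\lambda=n$ and $j=\rho-K_2n$ in Lemma 3.5. If the integer $K_2$ is large, the ball in (9) contains at least $ne^{K_1n}$ disjoint balls of radius $r$ centred on the spine. The corresponding translates of the event are independent. One of them therefore occurs with probability at least $1-e^{-n}$.

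Place all vertices except the root in its set $U$. Lines away from the root contribute at least $cn^{1/3}/r_j$ each. By (9), the at most four lines at the root contribute at least $c^nn^{1/3}/r_j$ each. Hence
$$A_G\ge c^n(r_\rho/r_j)^{2-N/2}n^{L/3}\ge c^{Nn}n^{L/3}.\qquad∎$$

The same argument applies to the ordinary massive field, which needs no subtraction.

**Corollary 3.7.** *Replace the propagator $\sum_jC^j$ in (2) by $\bar C^\rho=r_\rho^{-2}(\mathcal L+M^{-2\rho})^{-1}$. Then (i) and (ii) hold for every connected graph. Let $a_n=\frac1{n!}\sum_G\mathbb EA_G$, the sum running over connected Wick contractions of $n$ labelled vertices with two external legs. Then*
$$c^n(n!)^{4/3}\le\liminf_{\rho\to\infty}a_n\le\sup_\rho a_n\le K^n(n!)^{4/3}.$$
*In particular, any coefficientwise limit of the averaged series has a Borel transform with zero radius of convergence.*

*Proof.* Only the assignment $j_\ell\equiv\rho$ occurs, and it has $P=1$ and $\Delta=0$. Also $g_\rho\ge Q_\rho/e$. The proofs of (i) and (ii) thus apply unchanged, and here $L=n$.

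There are at most $K^n(n!)^2$ contractions. Conversely, arrange the vertices along a path, reserve two legs, and pair the remaining half-edges. This gives $n!\,(2n-1)!!\ge(n!)^2$ connected contractions, each counted at most $2\cdot4^n$ times. ∎

## 4 Localization of Divergent Subgraphs

### 4.1 Preliminaries: differences of propagators

Moving a leg of scale $j$ by a distance $d$ gains $(d/r_j)^{1/2}$ in [1]. Even on both legs, this only makes a two-point subgraph marginal. We need the full power $d/r_j$, and we need it at both ends of a line simultaneously.

**Lemma 4.1.** *Let $T$ be $\lambda$-regular, $j\ge1$ admissible and $x,y,z\in W_\lambda$. With $\xi=\delta_y-\delta_z$,*
$$|C^j(x,y)-C^j(x,z)|\le K\min\Big(1,\frac{\lambda\,d(y,z)}{r_j}\Big)\big(\bar C^j(x,y)+\bar C^j(x,z)\big),\tag{10}$$
$$C^j(\xi,\xi)\le\frac{K\lambda}{r_j}\Big(\frac{d(y,z)}{r_j}\Big)^2.\tag{11}$$

*Proof.* Let $R=cr_j/\lambda$ be the lower bound of Lemma 3.2. For (10) we may assume $d(y,z)\le R/2$. Insert (7) into (1) and integrate by parts. For $w\ne x$ this gives
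$$|C^j(x,w^-)-C^j(x,w)|\le Kr_j^{-2}\sup_{t\le r_j^3}P_x(X_t\in T_w)\le Kr_j^{-2}h_j(x,w).$$
For $w\in[y,z]$, the Markov and Lipschitz properties give
$$g_j(x,y)\ge h_j(x,w)\,g_j(w,y)\ge h_j(x,w)R/2 .$$
Summing over the edges of $[y,z]$ proves (10).

Since $C^j$ is positive semidefinite, $C^j(\xi,\xi)^{1/2}$ obeys the triangle inequality. It is enough to prove (11) for neighbours $y,z$.

Let $H$ be the side of their edge that contains $y$, and take $\chi$ from (R3) at $(y,r_j)$. For $\varphi$ in the domain of $\mathcal L$, summation by parts gives
$$\varphi(y)-\varphi(z)=\langle\chi1_H,\mathcal L\varphi\rangle_\pi-\mathcal E_H(\chi,\varphi),$$
where $\mathcal E_H$ keeps only the edges inside $H$. Take $\varphi=e^{-t\mathcal L/2}\psi$ with $\|\psi\|_\pi=1$. The spectral theorem gives $\|\mathcal L\varphi\|_\pi\le1/t$ and $\mathcal E(\varphi)\le1/t$. Taking the supremum over $\psi$,
$$q_t(\xi,\xi)\le\frac2t\Big(\mathcal E(\chi)+\frac{\|\chi\|_\pi^2}t\Big)\le K\lambda r_j^{-4}$$
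for $t$ in the $j$-th slice. Integration gives (11). ∎

### 4.2 The subtractions

Label each half-edge by a formal linear combination of vertices, initially its own vertex. A line whose ends are labelled $u,v$ evaluates to $C^{j_\ell}(x_u,x_v)$, and an external leg labelled by a vertex evaluates to $1$. These rules extend multilinearly.

For a high subgraph $S$ with four or two legs, define a linear operator on the labels of its legs:
$$R_S(u_1\otimes u_2\otimes u_3\otimes u_4)=u_1\otimes u_2\otimes u_3\otimes u_4-v_S^{\otimes4},$$
$$R_S(u\otimes v)=-\tfrac12(u-v)\otimes(u-v).$$

Here $v_S$ is any chosen vertex of $S$. With the usual nested choice, the first operator is the subtraction $1-\tau_S$ of [1, 2, 4]. The second comes from the identity
$$\phi(x_u)\phi(x_v)=\tfrac12\big(\phi(x_u)^2+\phi(x_v)^2\big)-\tfrac12\big(\phi(x_u)-\phi(x_v)\big)^2 .$$
It removes a strictly local mass term. Like the quartic counterterm of [1], its coefficient depends on the site.

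The *effective amplitude* $A_G^{\rm eff}$ is (2) with, for each $\mu$, all these operators applied, smaller subgraphs first.

Call a difference of two vertices a *dipole*. Let $b\le n$ be the number of vertices of $G$ that carry a leg of some connected two-point subgraph.

**Lemma 4.2.** *For each $\mu$, the subtracted integrand is a sum of at most $K^n$ terms, with coefficients of modulus at most one, whose labels are vertices or dipoles. Each dipole $\xi$ is born in a high subgraph $S_\xi$ that contains both its vertices. Put $i(\xi)=i(S_\xi)$, and let $j(\xi)>i(\xi)$ be the scale of the half-edge on which $\xi$ ends up. In each term:*

*(a) At most two dipoles are born in each subgraph. Choosing one vertex from every dipole gives a rewiring.*

*(b) One can assign a dipole to each four-point high subgraph, and two dipoles to each two-point high subgraph, so that*
$$\sum_{S\,:\,\xi\text{ assigned to }S}\big(e(S)-i(S)\big)\le j(\xi)-i(\xi).$$

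*(c) At most $b$ dipoles are assigned to two-point subgraphs. We call them heavy.*

*Proof.* If one of the four legs of $S$ already carries a dipole, then $R_S$ acts as the identity. Otherwise its value telescopes into four terms, each with one new dipole $u_k-v_S$.

For two legs, the case of two vertices is the definition. The remaining cases are, up to order,
$$R_S\big(u\otimes(v-v')\big)=\tfrac12(v-v')\otimes(u-v)+\tfrac12(u-v')\otimes(v-v'),$$
$$R_S(\xi\otimes\eta)=\tfrac12(\xi\otimes\eta+\eta\otimes\xi).$$
Thus an existing dipole is never altered or duplicated. It can only pass between the two legs of a two-point subgraph. Moreover, $R_S$ puts only vertices of $S$ on the legs of $S$, whose scales exceed $i(S)$. This proves (a) and the bound on the number of terms.

Assign to $S$ the required number of dipoles from those on its legs just after $R_S$ acts. Such a dipole has $S_\xi\subset S$, and it ends on a leg of a high subgraph containing $S$. Hence $i(\xi)\le i(S)<e(S)\le j(\xi)$. The subgraphs to which $\xi$ is assigned are nested, so their intervals $[i(S),e(S))$ are disjoint. This proves (b).

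A heavy dipole ends on a leg of a two-point high subgraph. Suppose that a vertex carries two such legs. They are then the two legs of the smallest two-point high subgraph $S$ containing that vertex. Earlier operators act on them only through four-point subgraphs, which move both together. So $R_S$ meets only tensors $u\otimes u$ and annihilates the whole integrand. In every other case (c) follows. ∎

### 4.3 Bounds for all graphs

**Theorem 4.3.** *For every connected graph $G$ with $N\ge2$ and every $0<\epsilon\le1$, almost surely*
$$|A_G^{\rm eff}|\le K_\epsilon^n\,(\Lambda+n)^{L/3+2b/3+\epsilon n}.$$
*In particular, uniformly in $\rho$,*
$$\mathbb E|A_G^{\rm eff}|\le\begin{cases}K_\epsilon^n\,(n!)^{1/3+\epsilon}&\text{if $G$ has no two-point subgraph,}\\ K_\epsilon^n\,(n!)^{1+\epsilon}&\text{in general.}\end{cases}$$

*Proof.* We may assume $\epsilon\le1/2$. Fix $\mu$ and a term of Lemma 4.2. It vanishes if an external leg carries a dipole, so assume that none does.

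Let $T$ be $\lambda$-regular, the scales admissible and $x\subset W_\lambda$. Write $F(x)$ for the modulus of the term. Let $d_\xi$ be the distance between the two points of $\xi$, and $\theta_\xi=d_\xi/r_{j(\xi)}$.

*Two pointwise bounds.* Apply (10) to the heavy dipoles and the triangle inequality to the others. If a line has one heavy dipole, use $\min(1,s)\le\sqrt s$. If it has two, take the geometric mean of the two available bounds. Summing over the at most $2^{4n}$ rewirings of Lemma 4.2(a), we get
$$F\le K^n\prod_{\xi\text{ heavy}}(\lambda\theta_\xi)^{1/2}\sum_{\text{rewirings}}\ \prod_\ell\bar C^{j_\ell}(x'_\ell,y'_\ell).\tag{12}$$
Alternatively, apply Cauchy-Schwarz to each positive semidefinite form $C^{j_\ell}$. By (11) and Lemma 3.2,
$$F\le(K\lambda)^{2n}\prod_\ell r_{j_\ell}^{-1}\prod_\xi\theta_\xi.\tag{13}$$

*Interpolation.* Multiply (12) to the power $1-\epsilon$ by (13) to the power $\epsilon$. Each $\theta_\xi$ then has exponent $s_\xi=(1+\epsilon)/2$ if $\xi$ is heavy, and $s_\xi=\epsilon$ otherwise. Write
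$$\theta_\xi=\lambda^{1/3}z_\xi\,\gamma^{-(j(\xi)-i(\xi))},\qquad z_\xi=\frac{d_\xi}{\lambda^{1/3}r_{i(\xi)}}.$$
Lemma 4.2(a) gives $\sum_\xi z_\xi\le2\lambda^{-1/3}D$. Since there are at most $4n$ dipoles,
$$\prod_\xi z_\xi^{s_\xi}\le K_\epsilon^n\,e^{\kappa\epsilon\lambda^{-1/3}D/2}.$$
Apart from powers of $\lambda^\epsilon$, each heavy dipole costs $\lambda^{1/2+1/6}$. Lemmas 3.3 and 4.2(c) now yield
$$r_\rho^{2-N/2}\sum_{x\subset W_\lambda}F\,e^{\kappa\epsilon\lambda^{-1/3}D/2}\le K_\epsilon^n\,\lambda^{L/3+2b/3+8\epsilon n}\,P(\mu)\prod_\xi\gamma^{-s_\xi(j(\xi)-i(\xi))}.$$

*Power counting.* Combine (3) with Lemma 4.2(b). The exponent of $\gamma^{e(S)-i(S)}$ is at most

- $1-2\cdot\frac{1+\epsilon}2=-\epsilon$ if $N(S)=2$;
- $-\epsilon$ if $N(S)=4$;
- $-N(S)/6$ if $N(S)\ge6$.

So $P(\mu)$ times the product over dipoles is at most $\gamma^{-\epsilon\Delta(\mu)/4}$. Add the $K^n$ terms, apply Lemma 3.4, and replace $\epsilon$ by $\epsilon/8$. The averaged bounds follow from Lemma 3.1(a) and $L,b\le n$. ∎

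Completely convergent graphs have $A_G^{\rm eff}=A_G$. By Theorem 3.6, the exponent $1/3$ in the first case cannot be lowered.

## 5 Conclusions and Prospects

The spectral dimension predicts correctly which subtractions the quartic field needs on a random tree. It does not predict the large orders, where thin regions contribute a further factor $(L!)^{1/3}$.

Three questions remain open here. The first is whether the extra exponent $2b/3$ for two-point subgraphs can be removed. The second is the flow of the site-dependent effective coupling and mass, which we have not controlled. The third, suggested by Corollary 3.7, is whether the averaged massive theory can be recovered by a Borel-Le Roy summation of order $4/3$.

## Appendix A. Volumes and Gates

We prove Lemma 3.1, adapting the branching arguments of [6, §2]. Let $Z_k$ be the size of generation $k$ of the Galton-Watson tree, and $Y_k=Z_0+\dots+Z_k$. Let $Y'_k$ be the analogue of $Y_k$ for a bush. We use three classical facts:

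- $\mathbb P(Z_k>0)\le K/k$ [9];
- $cy^{-1/2}\le\mathbb P(Y_\infty\ge y)\le Ky^{-1/2}$ for $y\ge1$ [10];
- under the law biased by $Z_k$, the first $k$ generations are those of a half-line carrying independent bushes [11].

### A.1 Small volumes

We have $\mathbb P(Y_{m-1}\ge y)\ge\mathbb P(Y_\infty\ge y)-\mathbb P(Z_m>0)$. Hence $\mathbb P(Y'_m\ge y)\ge cy^{-1/2}$ for $1\le y\le c_0m^2$. Therefore, for some $c_1\le1$,
$$\mathbb Ee^{-\theta Y'_m}\le e^{-c_1\sqrt\theta}\qquad(1\le1/\theta\le c_0m^2).$$
The bound (4) is trivial when $\lambda$ is bounded or $\lambda\ge m$. Otherwise $\sqrt\theta=c_1\lambda/2m$ lies in the allowed range, and
$$\mathbb P(V'_m<m^2/\lambda)\le e^{\theta m^2/\lambda-c_1m\sqrt\theta}=e^{-c_1^2\lambda/4}.$$

For (5), subadditivity gives $\mathbb E\min(Y'_\infty,y)\le K\sqrt y$. Take $y=(m/\lambda)^2$. Each bush exceeds size $y$ with probability at most $K\lambda/m\le1/2$. So none does with probability at least $e^{-2K\lambda}$. Conditionally on this event, the mean of $V_m$ is at most $2Km^2/\lambda$. Markov's inequality gives (5).

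### A.2 Regularity in a window

Put $R=e^\lambda r_\rho$. To each radius $r$ we associate below a comparable power of two $m$. Only $O(\lambda)$ values of $m$ occur, and they satisfy $1/2\le R/m\le Ke^{2\lambda}$.

Heights are measured from the spine. A *block* is a spine interval $[km,(k+1)m)$. A *node* is a vertex whose height is a positive multiple of $m$. At most $KR/m$ blocks meet $W_\lambda$, and the mean number of nodes in $W_\lambda$ is at most $KR^2/m$. The descendants of a node form a Galton-Watson tree independent of the lower levels.

We show that any failure of (R1)–(R3) forces one of two things:

- an event of probability at most $Ke^{-cK_0\lambda}$ at one of these blocks;
- an event of probability at most $(K/m)e^{-cK_0\lambda}$ in the tree of one of these nodes.

The probability that $T$ is not $\lambda$-regular is then at most $K\lambda e^{(4-cK_0)\lambda}$. Summing over $\lambda$ proves Lemma 3.1(a) for large $K_0$.

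**Condition (R1).** We may assume $r\ge6$, and take $r/12<m\le r/6$. If $x$ has height less than $4m$, then $B(x,r)$ contains the bushes of its block, cut at height $m$. So (4) applies.

Otherwise $x$ has an ancestor node at a distance in $[3m,4m)$. The tree of that node survives for $3m$ generations, and its first $2m$ generations lie in $B(x,r)$. For $s\ge1$, size-biasing and (4) give
$$\mathbb P(Z_{3m}>0,\ Y_{2m}<m^2/s)\le\frac Km\,\mathbb E\big[Z_{2m};\,Y_{2m}<m^2/s\big]\le\frac Km\,e^{-cs}.$$
Take $s=K_0\lambda/144$.

**Conditions (R2) and (R3).** Take $r\le m<2r$. We attach to $x$ a *cell* containing $B(x,m)$.

- If $x$ has height at least $2m$, take its ancestor node at a distance in $[m,2m)$. The cell is the tree of this node cut at generation $4m$. Its *boundary* is the node.
- Otherwise let $x$ lie over the $k$-th block. The cell consists of the bushes over $[(k-1)m,(k+2)m]$, cut at generation $4m$. Its boundary is the two ends of this interval.

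A *gate* is a vertex of generation $3m$ in the cell with a descendant in generation $4m$. Gates and boundary points are at distance at least $m$ from $x$, and they separate $x$ from the complement of the cell. With $f_{xw}$ as in Lemma 3.2, set
$$\chi=\min_w\big(1-f_{xw}/d(x,w)\big),$$
where $w$ runs over the gates and boundary points. Then $\chi(x)=1$, $0\le\chi\le1$, and $\chi$ is supported in the cell. Moreover
$$\mathcal E(\chi)\le\sum_w\frac1{d(x,w)}\le\frac{2+\#\text{gates}}m .$$

It remains to bound the tail of $U$, where $U$ is either the number of gates or the size of the cell divided by $m^2$. For small $\psi\ge0$ we have $\log\mathbb Ee^{\psi\nu}\le\psi+K\psi^2$. For a node, the branching property therefore bounds $\log\mathbb Ee^{\theta U}$ by $4m$ iterations of
$$\psi\mapsto\psi+K\psi^2+\theta/m^2,$$
started from $K\theta/m$. While $\psi\le\sqrt\theta/m$, each step adds at most $(K+1)\theta/m^2$. For a small fixed $\theta$, the iterates thus remain below $\sqrt\theta/m$.

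It follows that $\mathbb E(e^{\theta U}-1)\le K/m$. Markov's inequality gives $\mathbb P(U>s)\le(K/m)e^{-\theta s}$ for $s\ge1$.

Since $\hat\nu$ has an exponential moment, the same moment bound holds for one bush. A cell of the second kind consists of $3m+1$ independent bushes. For it, $\mathbb Ee^{\theta U}\le K$ and $\mathbb P(U>s)\le Ke^{-\theta s}$. Taking $s=cK_0\lambda$ completes the proof. ∎
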